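# Hierarchies of Bandit Learners: The Exact Price of Locality and the Value of Forgetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single stochastic bandit learner can attain logarithmic regret. Monte Carlo tree search and corralling stack such learners in a hierarchy. We determine the best regret of a *local* hierarchy, in which each node sees only what happens in its own subtree. Give each move a budget for the number of times it may be played when it is a mistake. For every finite game tree, we prove that the budgets can be met if and only if, along every path and for each player, their *composition* is $\Omega(\log n)$. Thus, when a player moves up to $D$ times, regret $O(g(n))$ is attainable exactly when the $D$-fold iterate of $g$ is $\Omega(\log n)$. Polylogarithmic regret is impossible for $D\ge2$, whatever the selection and backup rules. Regret $O(e^{\sqrt{\log n}})$ is attainable at every depth, which improves the bias of local tree search from $O(n^{-1/2})$ to $n^{-1+o(1)}$. In single-player hierarchies, the barrier disappears once a parent may order a child to forget. We give a black-box master that adds only $O(\log n)$ to the regret of its best base algorithm. This answers a question of Arora, Marinov and Mohri, who asked whether their $\log^2 n$ rate can be improved.

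## 1 Introduction

Two classical theorems settle the regret of a single stochastic bandit learner. A consistent learner must try each bad arm $\Omega(\log n)$ times (Lai and Robbins, 1985), and UCB tries it only $O(\log n)$ times (Auer et al., 2002). In many systems, however, the arms of one learner are other learners. Monte Carlo tree search (MCTS) places a learner at every node of a game tree. Corralling places a master above several base algorithms.

The theory of these systems is much less complete. Kocsis and Szepesvári (2006) announced a bias of $O(\log n/n)$ for their tree search algorithm UCT, the rate that logarithmic regret would give. Shah et al. (2020) pointed out a gap in the proof, asked what the appropriate form of MCTS is, and obtained bias $O(n^{-1/2})$ with a polynomial bonus. For corralling, Arora et al. (2021) obtained regret $O(\log^2 n)$ and left open whether this rate can be improved or has a matching lower bound. Both lines of work lead to the following question:

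> *Can a hierarchy of bandit learners match the logarithmic regret of a single learner? If not, what is the best regret it can attain, and what additional ability would close the gap?*

Our view of compounding delays draws on the work of Wu, Xu and Yao (2021) on learning in normal-form games. In their *diamond-in-the-rough* games, a player can discard an action only after the opponent has discarded another one. The learners' delays therefore compound along the elimination order, and the best outcome stays hidden for a long time. Their remedy is to make the learners forget old history. Both parts of this idea have analogues in hierarchies. What compounds here is the rate of exploration, and the forgetting has to be ordered from above.

A small example shows the difficulty. The root chooses between a leaf of mean $0.6$ and a second node. That node chooses between a leaf of mean $0.4$ and a leaf $z$ of mean $0.2$. A root with logarithmic regret visits the second node about $\log n$ times. The second node cannot tell that it is being neglected, so it behaves as it would in the first $\log n$ rounds of its own problem. If it too has logarithmic regret, it tries $z$ about $\log\log n$ times. These are too few samples to exclude, with confidence $1-1/n$, that the mean of $z$ is really $0.8$.

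**Contributions.** Our main result is an analogue of the Lai–Robbins theorem for local hierarchies. On every finite tree with maximizing, minimizing and chance nodes, it identifies exactly which orders of exploration are attainable. The lower bound (Theorem 5) covers all local procedures, and a variant of UCT matches it (Theorem 10). The optimal regret is, in this sense, a compositional $D$-th root of the logarithm (Corollary 11). We then settle the corralling question. Over a base with logarithmic regret, every master that leaves its bases undisturbed has polynomial regret on some instance (Proposition 7). A master that may restart them needs only an additive $O(\log n)$ (Theorem 14).

## 2 Additional Related Work

**Convergence of Tree Search.** Auger et al. (2013) and Shah et al. (2020) analyze polynomial exploration. Dam et al. (2024) extend the $O(n^{-1/2})$ rate to stochastic transitions and power-mean backups. To our knowledge this is the best rate proved for local procedures on general trees. Chang (2024) contrasts it with the $O(\log n/n)$ rate of UCB run centrally on all policies. Coquelin and Munos (2007) and Orseau and Munos (2024) prove that particular algorithms have very long transients on a deterministic chain. Our benchmark has the shape of their chain, and our depth-dependent constants follow the modified UCT of Coquelin and Munos.

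**Corralling.** Agarwal et al. (2017) introduced the problem, and their master already restarts its bases. Arora et al. (2021) run $O(\log n)$ copies of each base. They also give a second master, which has a larger power of $\log n$ and needs the bases to be stable under importance weighting. Cutkosky et al. (2020) obtain logarithmic overhead when the guarantee of the best base holds with high probability. We assume only bounds in expectation, as Arora et al. do.

**Regret Tails and Local Information.** Anytime algorithms with logarithmic regret have heavy regret tails (Audibert et al., 2009; Salomon and Audibert, 2011; Fan and Glynn, 2021). Arora et al. (2021) use this to show that a single-copy version of their own master has nearly linear regret. Gore and Kalyanakrishnan (2026) show that a class of asynchronous local index policies cannot have logarithmic regret in a flat bandit. Their proof also compares instances under a change of clock and ends with the Lai–Robbins bound. These two results are the closest precedents for our lower bound. We are not aware of an earlier characterization of the attainable rates.

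## 3 Preliminaries

Logarithms are natural, and $g^{\circ D}$ is the $D$-fold iterate of $g$.

**Trees and Instances.** Fix a finite rooted tree whose internal nodes are Max nodes, Min nodes or chance nodes. Max and Min nodes are *decision nodes*. There is at least one, and each has at least two children. Let $K$ be the largest number of children of a node. A child of a decision node is a *move* of the corresponding player.

An *instance* gives each leaf a reward distribution. It gives each chance node a joint distribution of a child and a reward. Rewards are nonnegative and sum to at most $1$ along every path. In a *Bernoulli instance*, the leaves are Bernoulli and chance nodes pay nothing.

The value $V(v)$ is defined by backward induction. It is the mean reward at a leaf, the maximum or minimum of the children's values at a decision node, and the expectation of reward plus child value at a chance node. A move $j$ at $v$ has gap $\Delta_j=|V(v)-V(j)|$, and it is a *mistake* if $\Delta_j>0$.

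**Problem Setup.** Each simulation walks from the root to a leaf, with fresh draws at chance nodes and at the leaf. The *return* of a visited node is the reward collected from that node onward. Let $N_v(n)$ be the number of the first $n$ simulations that visit $v$. The regret is
$$R(n)=\sum_{\text{moves }j}\Delta_j\,\mathbb E[N_j(n)].$$
Without Min nodes, this is the usual expected regret.

**Definition 1 (Local Procedures).** A procedure is *local* if each decision node chooses its move as a function of a private random seed and of everything that happened in its subtree on its earlier visits. The rule may depend on the node and on the shape of the tree, but not on the instance.

**Learning Goals.** We ask how often each mistake must be made.

**Definition 2 (Budgets).** A *budget* is a nondecreasing unbounded function $g:[1,\infty)\to[1,\infty)$ with $g(2t)=O(g(t))$ and $g(t)=O(t^a)$ for some $a<1$. Given a budget $g_j$ for each move $j$, a procedure *meets the budgets* on an instance if $\mathbb E[N_j(n)]=O(g_j(n))$ for every mistake $j$. The constant may depend on the instance.

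We use three immediate facts. Compositions and finite maxima of budgets are budgets. For every constant $C\ge1$ we have $g(Ct)=O(g(t))$. Finally, $g(t)\le t$ for large $t$.

For a leaf $z$ and a player $P$, let $j_1,\dots,j_k$ be the moves of $P$ on the path to $z$, listed from the root down. Define
$$G_z^P=g_{j_k}\circ\cdots\circ g_{j_1},$$
which is the identity if $k=0$. We write $D$ for the largest such $k$ over all leaves and both players.

## 4 On the Scope of Local Learning

### 4.1 Key Properties of Local Procedures

**Proposition 3.** The following hold for every local procedure.

1. Each node $v$ can be assigned an infinite random sequence of visits to its subtree, which the simulations read in order. The law of this sequence depends only on the instance inside the subtree.
2. Let $S_v(s)$ be the sum of the first $s$ returns in this sequence, and let $\bar X_v(s)=S_v(s)/s$. Then $|\mathbb E\bar X_{\rm root}(n)-V({\rm root})|\le R(n)/n$.

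The proof is in Appendix A. The first property lets us speak of the first $s$ visits to a node whether or not the simulations ever make them. The second turns regret bounds into bias bounds.

### 4.2 Notable Examples

**Tree Search.** Fixed-depth UCT is local, as are its variants with polynomial bonuses or fixed priors. So are the variants with maximum, softmax or power-mean backups, since information may flow upward without restriction.

**Bandits over Bandits.** Any tree of anytime bandit algorithms is local if each algorithm advances only when it is called. The algorithms may discount or erase their own history on any schedule of their own.

Locality excludes signals that flow downward. Examples are the global simulation count, importance weights and an order to restart.

## 5 Formal Barriers for Local Hierarchies

### 5.1 A Benchmark: Hiding a Diamond in a Tree

The following instances play the role of the nested games of Wu, Xu and Yao. At each of Max's turns, continuing toward the best leaf looks slightly worse than stopping.

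**Definition 4 (Diamond Instances).** Fix a leaf $z$ whose path contains the Max nodes $v_1,\dots,v_k$, where $k\ge1$. Let $j_d$ be the move at $v_d$ that follows the path. Choose
$$1>\theta_+>\theta_0>\theta_1>\cdots>\theta_{k+1}>\theta_->0.$$
Chance nodes on the path follow it with probability one, and other chance nodes are uniform. A leaf that branches off the path at $v_d$ has mean $\theta_d$. A leaf that branches off at any other node has mean $\theta_+$. We define the following Bernoulli instances.

- In $\mu$, the leaf $z$ has mean $\theta_0$.
- In $\nu$, the leaf $z$ has mean $\theta_{k+1}$.
- For $1\le d\le k$, the instance $\nu_d$ is obtained from $\nu$ by lowering to $\theta_-$ all leaves that branch off at $v_1,\dots,v_{d-1}$. In particular, $\nu_1=\nu$.

Backward induction gives two properties.

- **(P1)** In $\mu$, every node on the path has value $\theta_0$. Every move that leaves the path is a mistake.
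- **(P2)** In $\nu_d$, the node $v_d$ and its ancestors have value $\theta_d$, while $j_d$ has value $\theta_{d+1}$. Hence $j_d$ is a mistake, and so is every move that leaves the path above $v_d$.

Moreover, $\nu_d$ and $\nu$ agree inside the subtree of $v_d$. All comparisons above are strict, so the leaf means could also be perturbed to be distinct.

### 5.2 Exploration Budgets Must Compose to a Logarithm

**Theorem 5.** If a local procedure meets the budgets $(g_j)$ on every Bernoulli instance, then $G_z^P(n)=\Omega(\log n)$ for every leaf $z$ and each player $P$.

For a tree of depth one, this is the order of the Lai–Robbins bound. A second move by the same player changes the picture.

**Corollary 6.** Let $D\ge2$ and $p\ge1$. No local procedure has regret $O(\exp((\log\log n)^p))$ on every Bernoulli instance. In particular, none has polylogarithmic regret.

Indeed, for $g(t)=\exp((\log\log t)^p)$ and large $t$, we have $g^{\circ D}(t)\le g(g(t))=\exp((p\log\log\log t)^p)=o(\log t)$.

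The cost can also be charged entirely to the top level. The next result is proved in Appendix A.

**Proposition 7.** Let $\mathcal B$ be an anytime two-armed bandit algorithm with regret $O(\log t)$ on every Bernoulli instance. Consider masters that choose in each round between a third arm and a single copy of $\mathcal B$, which advances only when called. There are two instances and a constant $a>0$, depending only on $\mathcal B$, such that no such master has regret $O(n^a)$ on both.

**Discussion.** The barrier of Wu, Xu and Yao concerns algorithms that rank actions by accumulated reward, and a learner escapes it by discounting its own history. Theorem 5 assumes nothing about how a node treats its history. Discounting on a node's own schedule is a local rule, so it does not help here.

### 5.3 Proof of Theorem 5

**Overview of the Proof.** The node $v_d$ must explore sparingly in $\nu_d$, where almost every simulation reaches it. It cannot distinguish $\nu_d$ from $\nu$, so it explores just as sparingly in $\nu$, as measured by its own visits. Chaining these bounds shows that $z$ is rarely sampled in $\nu$. The procedure then confuses $\mu$ with $\nu$ too often.

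**Step 1: Preparations.** Exchanging the players and complementing the Bernoulli rewards reduces the claim to $P={\rm Max}$. The claim is trivial if Max has no move on the path to $z$. Otherwise we use the instances of Definition 4. Fix $a<1$ such that every budget is $O(t^a)$.

**Step 2: Two Lemmas.**

**Lemma 8.** There is a constant $C$ such that the following holds in $\nu$ for every $d\le k$ and all large $m$. With probability at least $1-\frac1{2k}$, the node $v_d$ plays $j_d$ at most $Cg_{j_d}(m)$ times in its first $m$ visits.

*Proof.* Run $2m$ simulations on $\nu_d$. By (P2), every simulation that misses $v_d$ contains a mistake, so the expected number of these simulations is $O(m^a)$. By Markov's inequality, for large $m$ the node $v_d$ receives at least $m$ visits with probability at least $1-\frac1{4k}$.

The move $j_d$ is also a mistake, so $\mathbb E[N_{j_d}(2m)]=O(g_{j_d}(m))$. For a suitable $C$, Markov's inequality gives $N_{j_d}(2m)\le Cg_{j_d}(m)$ with probability at least $1-\frac1{4k}$.

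Together these prove the claim in $\nu_d$. The claimed event concerns only the first $m$ visits to $v_d$. By Proposition 3, it has the same probability in $\nu$. ∎

**Lemma 9.** Let $\rho=(1-\theta_0)/(1-\theta_{k+1})\in(0,1)$. For all $n$ and $M$,
$$\mathbb P_\mu[N_z(n)\le M]\ \ge\ \rho^M\,\mathbb P_\nu[N_z(n)\le M].$$

*Proof.* The two instances differ only at $z$. The likelihood ratio of $\mu$ to $\nu$ over the first $n$ simulations is therefore a product of $N_z(n)$ factors. Each factor equals $\theta_0/\theta_{k+1}>1$ or $\rho$. On the given event, the product is at least $\rho^M$. ∎

**Step 3: Chaining the Stages.** Let $m_1=n$ and $m_{d+1}=\lceil Cg_{j_d}(m_d)\rceil$. Each $m_d$ tends to infinity with $n$, and $m_{k+1}=O(G_z^{\rm Max}(n))=o(n)$.

Apply Lemma 8 at each $v_d$ with $m=m_d$. With probability at least $1/2$ in $\nu$, all $k$ conclusions hold. In that case $N_{v_d}(n)\le m_d$ implies $N_{j_d}(n)\le m_{d+1}$. Every visit to $v_{d+1}$ passes through $j_d$, and every visit to $z$ passes through $j_k$. Induction on $d$ thus gives $N_z(n)\le m_{k+1}$.

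By Lemma 9, this event has probability at least $\frac12\rho^{m_{k+1}}$ in $\mu$. On it, for large $n$, at least $n/2$ simulations miss $z$. By (P1), each of them contains a mistake. The budgets are met in $\mu$, so
$$\frac n4\,\rho^{m_{k+1}}=O(n^a).$$
Hence $m_{k+1}\log(1/\rho)\ge(1-a)\log n-O(1)$, and therefore $G_z^{\rm Max}(n)=\Omega(\log n)$. ∎

## 6 Budgeted UCT and Its Optimality

### 6.1 The Budgeted UCT Algorithm

Suppose that the condition of Theorem 5 holds. Choose $\gamma\in(0,1]$ such that $G_z^P(t)\ge\gamma\log t$ for all $z$, both players $P$ and all large $t$. Let $H(v)$ be the height of $v$, which is zero at a leaf. Set
$$h=\max_j g_j,\qquad b=\sqrt{2/\gamma},\qquad b_v=b\,(4\sqrt K)^{H(v)},\qquad c_v=\frac{b_v}{4\sqrt K}.$$
At an internal node $v$, we have $c_v\ge b\ge1$ and $c_v\ge b_j$ for every child $j$.

> **Algorithm 1: Budgeted UCT at a decision node $v$**
>
> 1. Let $t$ be the number of earlier visits to $v$, and let $s_j$ be the number that went to child $j$.
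> 2. If some $s_j$ is zero, play such a child.
> 3. Otherwise set $B_j(t,s_j)=c_v\sqrt{\max\{g_j(t),h(s_j)\}/s_j}$ for each child $j$.
> 4. A Max node plays a child that maximizes the index $\bar X_j(s_j)+B_j(t,s_j)$. A Min node plays a child that minimizes $\bar X_j(s_j)-B_j(t,s_j)$. Ties are broken in a fixed order.

The algorithm is local, and its bonus has two parts.

1. The term $g_j(t)$ keeps a neglected child in contention until that child has had time to recover from a bad start.
2. The term $h(s_j)$ compensates for the exploration that goes on inside the child's subtree.

### 6.2 Budgeted UCT Attains Every Feasible Rate

**Theorem 10.** Suppose that $G_z^P(n)=\Omega(\log n)$ for every leaf $z$ and each player $P$. Then on every instance, and for every mistake $j$ at a node $v$, Budgeted UCT satisfies
$$\mathbb E[N_j(n)]\le\frac{4c_v^2\,g_j(n)}{\Delta_j^2}+O(1).$$
Moreover, $\mathbb E|S_{\rm root}(n)-nV({\rm root})|\le C\sqrt{n\,h(n)}$, where $C$ depends only on the tree and the budgets.

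Theorems 5 and 10 characterize the attainable budgets. Giving every move the same budget yields the optimal regret.

**Corollary 11.** Let $g$ be a budget. Some local procedure has regret $O(g(n))$ on every instance if and only if $g^{\circ D}(n)=\Omega(\log n)$.

**Parameter Choices.** The budget $g(t)=e^{\sqrt{\log t}}$ works for every $D$, because $g^{\circ D}(t)=\exp((\log t)^{2^{-D}})$. By Proposition 3, it gives bias $O(e^{\sqrt{\log n}}/n)=n^{-1+o(1)}$. This holds with stochastic transitions, with two players and with several optimal moves. A logarithmic budget works precisely when $D=1$, that is, when no player moves twice on a path.

### 6.3 Proof of Theorem 10

**Overview of the Proof.** We use induction on the levels of the tree, in the spirit of the induction on elimination rounds of Wu, Xu and Yao. A parameter $F$ measures the length of a node's bad start. A Max node whose children underperform for only $g_j(F)$ visits underperforms for only $F$ visits itself. At the leaves, a bad start of length $F$ has probability exponentially small in $F$. The composition condition then makes long bad starts polynomially rare at every node.

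**Step 1: Preparations.** For real $F\ge1$, define the events
$$E_v^-(F):\quad S_v(s)-sV(v)\ge-b_v\sqrt{s\max\{F,h(s)\}}\quad\text{for all }s\ge1,$$
$$E_v^+(F):\quad S_v(s)-sV(v)\le b_v\sqrt{s\max\{F,h(s)\}}\quad\text{for all }s\ge1.$$
Both events grow with $F$.

For a leaf $z$ below $v$, compose the budgets of Max's moves on the path from $v$ to $z$, in the same order as before. Let $G_v^-$ be the pointwise minimum of these compositions over $z$. Define $G_v^+$ in the same way using Min's moves.

Budgets are nondecreasing and eventually below the identity. Dropping the moves above $v$ can therefore only increase a composition, for large arguments. Hence for all large $F$,
$$\gamma\log F\le G_v^\pm(F)\le F\qquad\text{and}\qquad h(F)\ge\gamma\log F.\tag{1}$$

**Step 2: One Decision Node.**

**Lemma 12.** Let $v$ be a Max node and let $F\ge K$.

- (a) If $E_j^-(g_j(F))$ holds for every child $j$, then $E_v^-(F)$ holds.
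- (b) If $E_j^+(F)$ holds for every child $j$, then $E_v^+(F)$ holds.
- (c) Under both hypotheses, a mistake $j$ receives at most $F+2+u_j+4c_v^2(F+g_j(s))/\Delta_j^2$ of the first $s$ visits to $v$. Here $u_j$ is a constant that does not depend on $F$ or $s$.

The same statements hold at a Min node with the superscripts $+$ and $-$ exchanged.

*Proof.* The Min case follows by replacing each return $X$ with $1-X$, so let $v$ be a Max node. Write $V=V(v)$ and $M=\max\{F,h(s)\}$. Let $s_j$ be the number of the first $s$ visits that go to $j$. By Cauchy–Schwarz, $\sum_j\sqrt{s_j}\le\sqrt{Ks}$.

For (b), since $V(j)\le V$,
$$S_v(s)-sV\le\sum_j\big(S_j(s_j)-s_jV(j)\big)\le c_v\sqrt{KsM}\le b_v\sqrt{sM}.$$

For (a), call a visit *late* if it is preceded by $t\ge F$ visits to $v$. By then every child has been played. Let $i$ be a child with $V(i)=V$. Since $g_i(F)\le g_i(t)$ and $b_i\le c_v$, the event $E_i^-(g_i(F))$ implies that the index of $i$ is at least $V$. Consequently,
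$$\text{at every late visit, the chosen child has index at least }V.\tag{2}$$

If $s\le F$, then $sV-S_v(s)\le s\le\sqrt{sM}$ and there is nothing more to prove. Suppose $s>F$. The children that receive no late visit among the first $s$ account for at most $F+1$ visits in total. For any other child $j$, apply (2) at the last of its $s_j$ visits. This gives
$$S_j(s_j)\ge S_j(s_j-1)\ge(s_j-1)V-c_v\sqrt{s_jh(s)}.$$
Summing over the children and using $K\le F\le\sqrt{sM}$, we obtain
$$sV-S_v(s)\le F+1+K+c_v\sqrt{KsM}\le(3+c_v\sqrt K)\sqrt{sM}\le b_v\sqrt{sM}.$$

For (c), suppose that $j$ is chosen at a late visit with $t<s$, after $u$ earlier visits to $j$. By (2) and $E_j^+(F)$,
$$V\le\bar X_j(u)+B_j(t,u)\le V(j)+2c_v\sqrt{\max\{F,g_j(s),h(u)\}/u}.$$
Thus $u\le4c_v^2\max\{F,g_j(s),h(u)\}/\Delta_j^2$. Since $h(u)=o(u)$, the integers $u$ with $u\le4c_v^2h(u)/\Delta_j^2$ are bounded by some $u_j$. So every late visit to $j$ has $u\le u_j+4c_v^2(F+g_j(s))/\Delta_j^2$. At most $F+1$ visits are not late, and (c) follows. ∎

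**Step 3: The Induction.**

**Lemma 13.** For every node $v$, as $F\to\infty$ and uniformly over instances,
$$\mathbb P[E_v^\pm(F)\text{ fails}]=O\big(\exp(-b^2G_v^\pm(F))\big).$$

*Proof.* First consider i.i.d. variables in $[0,1]$. By Hoeffding's inequality, the probability that some centered partial sum of length $s$ exceeds $b\sqrt{s\max\{F,h(s)\}}$ in absolute value is at most
$$2\sum_{s\ge1}e^{-2b^2\max\{F,h(s)\}}\le2e^{-b^2F}\sum_{s\ge1}e^{-b^2h(s)}=O(e^{-b^2F}).\tag{3}$$
The series converges because $b^2h(s)\ge2\log s$ for large $s$, by (1). This proves the lemma at a leaf, where $b_v=b$ and $G_v^\pm$ is the identity. We continue by induction on height.

Let $v$ be a chance node with successive draws $(J_q,r_q)$ of child and reward. With $s_j$ and $M$ as above,
$$S_v(s)-sV(v)=\sum_{q\le s}\big(r_q+V(J_q)-V(v)\big)+\sum_j\big(S_j(s_j)-s_jV(j)\big).$$
The variables $r_q+V(J_q)$ are i.i.d. in $[0,1]$ with mean $V(v)$. Suppose that the exceptional event in (3) does not occur and that $E_j^-(F)$ holds for every child. Then the right side is at least $-(b+c_v\sqrt K)\sqrt{sM}\ge-b_v\sqrt{sM}$. The upper side is symmetric. Since $G_v^\pm=\min_jG_j^\pm$, a union bound and (1) give the claim.

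At a Max node, $G_v^-(F)=\min_jG_j^-(g_j(F))$ and $G_v^+(F)=\min_jG_j^+(F)$. The claim follows from parts (a) and (b) of Lemma 12 and a union bound. Min nodes are symmetric. ∎

**Step 4: Counting Mistakes.** Fix a decision node $v$. Let $F_v$ be the least integer $F\ge K$ for which both hypotheses of Lemma 12 hold at $v$. Lemma 13 for the children, the recursions for $G_v^\pm$ and (1) give
$$\mathbb P[F_v>F]=O\big(e^{-b^2\gamma\log F}\big)=O(F^{-2}).$$
Hence $\mathbb E F_v<\infty$. The first $n$ simulations make at most $n$ visits to $v$. Part (c) of Lemma 12, with $F=F_v$ and $s=n$, now gives the first claim of the theorem.

For the second claim, let $F_0$ be the least positive integer for which both events $E^\pm_{\rm root}(F_0)$ hold. By Lemma 13 and (1), $\mathbb E F_0$ is bounded uniformly over instances. Finally,
$$\mathbb E|S_{\rm root}(n)-nV({\rm root})|\le b_{\rm root}\sqrt{n\,(\mathbb EF_0+h(n))}.\qquad∎$$

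## 7 Probe-and-Commit and the Value of Forgetting

### 7.1 The Probe-and-Commit Algorithm

We now let a parent erase a child's memory, in the corralling model of Arora et al. (2021). There are $K\ge2$ bases. Base $i$ controls $k_i$ stochastic arms with rewards in $[0,1]$, and its best arm has mean $\mu_i$. A fresh copy of the base has expected regret $R_i(t)$ against $\mu_i$ after $t$ rounds. The master knows only a bound $\bar R_i(t)\ge R_i(t)$ with $\bar R_i(t)=o(t)$, and it may run independent copies of each base.

Assume that base $1$ has the unique largest $\mu_i$, which the master does not know. The regret $R(n)$ is measured against $\mu_1$. Put $\Delta_i=\mu_1-\mu_i$ for $i\ge2$, and by convention $\Delta_1=\min_{i\ge2}\Delta_i$.

Our master keeps two copies of each base. The *main* copy is never reset. The *scratch* copy is reset before every use. Let $\tau_i(\varepsilon)$ be the least integer $t\ge\varepsilon^{-2}$ with $\bar R_i(t)\le\varepsilon t$. An *$\varepsilon$-probe* resets the scratch copy, runs it for $\tau_i(\varepsilon)$ rounds and reports its average reward.

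> **Algorithm 2: Probe-and-Commit**
>
> For epochs $q=1,2,\dots$, set $T_q=K^{2^{q-1}}$ and $m_q=\lceil24\log T_q\rceil$. Run the following for exactly $T_q$ rounds.
>
> 1. Make every base active.
> 2. For $r=1,2,\dots$, while more than one base is active:
>    - Set $\varepsilon_r=2^{-r}$.
>    - For each active base $i$, make $m_q$ $\varepsilon_r$-probes and let $\hat\mu_i$ be their median.
>    - Deactivate each $i$ with $\hat\mu_i<\max_{i'\text{ active}}\hat\mu_{i'}-20\varepsilon_r$.
> 3. Play the main copy of the remaining base.

Successive elimination (Even-Dar et al., 2006) and squaring the horizon (Auer and Ortner, 2010) are standard, and Arora et al. also take medians over copies. The difference is that our extra copies are forgotten after a time that depends on the accuracy rather than on $n$.

### 7.2 Logarithmic Regret with Black-Box Bases

**Theorem 14.** Let $C_i=\sum_{r\ge1:\ \varepsilon_r\ge\Delta_i/80}\varepsilon_r\tau_i(\varepsilon_r)$. For every $n$, Probe-and-Commit satisfies
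$$R(n)\le R_1(n)+O\Big(\log(Kn)\sum_{i=1}^KC_i\Big)$$
with an absolute implied constant. This remains true if the main and scratch copies run different algorithms on the same arms. In that case $\bar R_i$ refers to the scratch copy and $R_1$ to the main copy.

**Corollary 15.** If $\bar R_i(t)=\sqrt{\alpha k_it\log t}$ for $t\ge2$, where $\alpha\ge1$, then
$$R(n)\le R_1(n)+O\Big(\log(Kn)\sum_{i=1}^K\frac{\alpha k_i}{\Delta_i}\log\frac{2\alpha k_i}{\Delta_i}\Big).$$
If $\bar R_i(t)=\sqrt{\alpha k_it}$, the inner logarithm can be dropped.

Under the first assumption, and with $n$ known in advance, Arora et al. obtain
$$O\Big(\sum_{i\ge2}\frac{k_i\log^2n}{\Delta_i}+R_1(n)\log n\Big).$$
Corollary 15 removes a factor of $\log n$ from both terms. In exchange it has the inner logarithm, which does not grow with $n$, and a summand for $i=1$.

The dependence on $n$ is optimal. As Arora et al. observe, the lower bound for the pooled arms is $\Omega(\sum_{i\ge2}k_i\log n/\Delta_i)$ for consistent algorithms, when all arms of each base $i\ge2$ have mean $\mu_i$. The second form of the corollary matches this up to a constant when the $k_i$ are equal and $\alpha$ is constant.

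The same device works at every depth.

**Corollary 16.** Consider a tree with only Max nodes and leaves. If each node may keep a scratch copy of each child's subtree and reset it, then regret $O(\log n)$ is attainable on every instance with distinct leaf means. No node needs to be told the global simulation count.

Both corollaries are proved in Appendix A.

### 7.3 Proof of Theorem 14

**Overview of the Proof.** One long run of a base is unreliable evidence, because a single bad start can persist. Resetting turns the same number of rounds into independent trials, whose median fails with exponentially small probability.

**Step 1: Accuracy of the Probes.** Generate in advance all probes that could be requested, and the full run of each main copy. The report of an $\varepsilon$-probe of base $i$ has the form $\mu_i-Z+W$. Here $Z\ge0$ is the average gap between $\mu_i$ and the means of the arms played, so $\mathbb EZ\le\varepsilon$. The term $W$ is an average of $\tau_i(\varepsilon)$ martingale differences with conditional variance at most $1/4$, so $\mathbb EW^2\le\varepsilon^2/4$.

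Markov's and Chebyshev's inequalities give $\mathbb P[Z>8\varepsilon]\le1/8$ and $\mathbb P[|W|>2\varepsilon]\le1/16$. The report is therefore within $10\varepsilon$ of $\mu_i$ with probability at least $3/4$. By Hoeffding's inequality, a median of $m_q$ reports misses this interval with probability at most $e^{-m_q/8}\le T_q^{-3}$.

Call epoch $q$ *good* if the median is within $10\varepsilon_r$ of $\mu_i$ for all $i\le K$ and $r\le T_q$. No later phase can be reached in the epoch. Since $K\le T_q$, the epoch is good with probability at least $1-1/T_q$.

**Step 2: Elimination in a Good Epoch.** Base $1$ is never deactivated, since $\hat\mu_1\ge\mu_1-10\varepsilon_r\ge\hat\mu_i-20\varepsilon_r$. A base $i\ge2$ is deactivated in any completed phase with $\Delta_i>40\varepsilon_r$. It is therefore probed in phase $r$ only if $\varepsilon_r\ge\Delta_i/80$, a condition that holds automatically for $r=1$. Base $1$ is probed only while another base is active, so it satisfies the same condition with $\Delta_1$. If the epoch reaches Step 3 of the algorithm, it plays base $1$.

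**Step 3: Summing the Regret.** The regret of a round is $\mu_1$ minus the mean of the arm played, which is nonnegative. On every sample path, the total over $n$ rounds is thus bounded by the sum of three terms.

- The first is the regret of the main copy of base $1$ in its own first $n$ rounds. Its expectation is $R_1(n)$.
- The second is the length of the started epochs that are not good. Each epoch contributes at most $1$ in expectation.
- The third is the regret of all probes in started epochs with $\varepsilon_r\ge\Delta_i/80$, whether or not they are actually run. One such probe has expected regret at most $(\Delta_i+\varepsilon_r)\tau_i(\varepsilon_r)\le81\varepsilon_r\tau_i(\varepsilon_r)$. Epoch $q$ therefore contributes at most $81m_q\sum_iC_i$.

An epoch $q\ge2$ starts within $n$ rounds only if $T_{q-1}<n$, which gives $T_q<n^2$. The numbers $\log T_q$ double, so $\sum_qm_q=O(\log(Kn))$. Since $C_i\ge2$, the second term is absorbed by the third. The main copies entered the argument only through $R_1(n)$, which proves the last statement of the theorem. ∎

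## 8 Conclusion

Exploration rates compose along each player's moves in a local hierarchy, and the composition must reach a logarithm. This one condition describes all attainable budgets. It rules out polylogarithmic regret as soon as a player moves twice, while still allowing regret $n^{o(1)}$. In single-player hierarchies, letting a parent order a child to forget restores the logarithmic rate.

Our tree results concern the growth of regret in $n$ on a fixed tree. The constants of Budgeted UCT are exponential in the depth, and we make no claim about its performance at practical horizons. It remains to find the best joint dependence on depth and $n$, and to treat search graphs in which several parents share a child.

## Appendix A: Omitted Proofs

### A.1 Proof of Proposition 3

Give each leaf and each chance node an infinite i.i.d. list of draws, and give each decision node its seed. The rule of any node in the subtree of $v$ looks only at events inside that subtree. By induction on $s$, the first $s$ visits to $v$ are therefore determined by the lists and seeds in the subtree, regardless of when the visits occur. This proves the first claim.

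For the second, track the reward collected so far plus the value of the current node during one simulation. This quantity starts at $V({\rm root})$ and ends at the return of the root. Its increments at chance nodes and at the leaf have conditional mean zero. A move $j$ changes it by $-\Delta_j$ if it belongs to Max and by $+\Delta_j$ if it belongs to Min. Summing over $n$ simulations and taking expectations gives the bound. It also shows that $R(n)=nV({\rm root})-\mathbb ES_{\rm root}(n)$ when there are no Min nodes. ∎

### A.2 Proof of Proposition 7

Use Definition 4 with $k=2$. The master is $v_1$, and the third arm has mean $\theta_1$. The base $\mathcal B$ is $v_2$, and its arms are a leaf of mean $\theta_2$ and the leaf $z$.

In $\nu$, the arm $z$ is suboptimal for $\mathcal B$. By Markov's inequality there is a constant $C$, independent of the master, with the following property. For each $m\ge2$, with probability at least $3/4$, the base plays $z$ at most $C\log m$ times in its first $m$ calls.

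Suppose that a master has regret $O(n^a)$ on both $\nu$ and $\mu$. In $\nu$, with probability at least $3/4$, it calls $\mathcal B$ at most $C'n^a$ times, for some constant $C'$. Hence $N_z(n)\le Ca\log n+O(1)$ with probability at least $1/2$ in $\nu$. By Lemma 9 and (P1), the regret in $\mu$ is $\Omega(n^{1-Ca\log(1/\rho)})$. This is a contradiction whenever $a<1/(1+C\log(1/\rho))$. ∎

### A.3 Proofs of Corollaries 15 and 16

In Corollary 15, the first bound on $\bar R_i$ gives $\tau_i(\varepsilon)=O(\alpha k_i\varepsilon^{-2}\log(2\alpha k_i/\varepsilon))$. The second gives $\tau_i(\varepsilon)=O(\alpha k_i\varepsilon^{-2})$. In either case, summing the geometric series in $C_i$ proves the claim.

For Corollary 16, run Probe-and-Commit at each internal node, treating its children as bases whose arms are the leaves below them. The main copy of a child uses this same construction on its subtree. The scratch copy uses Budgeted UCT with all budgets equal to $g(t)=e^{\sqrt{\log t}}$. If the child is a leaf, both copies simply sample it.

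The second claim of Theorem 10 supplies the bound $\bar R_i(t)=C\sqrt{t\,g(t)}=o(t)$, which does not depend on the instance. Distinct leaf means make the best child of each node unique. By Theorem 14, the regret of each node is at most that of its best child plus $O(\log n)$. Induction on height completes the proof. ∎
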